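\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Dm}{D_{\max}}
\newcommand{\on}{^{\otimes n}}
\begin{document}

\title{Optimal distinguishability of arbitrary quantum states\\ with postselected closed timelike curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brun and Wilde proved that a postselected closed timelike curve (P-CTC) perfectly distinguishes a set of pure states exactly when they are linearly independent. Later work found the optimal error for two mixed states. We determine the optimal error exponent for any finite set of states, pure or mixed, together with the entire trade-off among the exponents of the different kinds of error. The answer is a single-copy variational formula that compares each state with a matrix mean of its rivals, and it gives the $n$-copy error up to a factor polynomial in $n$. In contrast to ordinary quantum mechanics, the exponent is not set by the closest pair of states. Three qubit states can require entangled measurement operators, and for four qubit states iterated geometric means can give the wrong exponent. We also find the optimal one-copy success probabilities for every set of pure states, and the exponent for labeled mixtures of full-rank states. One P-CTC qubit suffices throughout.
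\end{abstract}

\section{Introduction}

General relativity admits spacetimes with closed timelike curves (CTCs), and the best-known ways of doing quantum mechanics in their presence are nonlinear. State discrimination is a natural test of how strong the nonlinearity is. In Deutsch's model~\cite{D91}, any finite set of distinct pure states becomes perfectly distinguishable~\cite{BHW09}, subject to a debate about how the input is prepared~\cite{BLSS09}. Postselected CTCs (P-CTCs), proposed by Bennett and Schumacher and developed in Refs.~\cite{S11,L11}, are weaker. Following a suggestion of Bennett and Smith, Brun and Wilde proved that they perfectly distinguish pure states if and only if the states are linearly independent~\cite{BW12}. This is also Chefles's condition for unambiguous discrimination~\cite{C98}. Their theorem leaves open how well a P-CTC performs when perfection is impossible, as it is after any amount of depolarizing noise.

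For two states the question has been answered. Regula, Lami, and Wilde expressed the optimal postselected errors through the Hilbert and Thompson metrics~\cite{RLW24}, and Ji and Regula obtained the worst-case exponent and the trade-off between the two errors~\cite{JR25}. For more states there are one-shot formulas for the confidence of a guess~\cite{FJ03,C06}, and capacity theorems in which a sender chooses the code~\cite{JRW23,JLW25}. To our knowledge, the error exponent of a prescribed set of three or more states has not been determined. Without postselection, Li proved that the exponent is that of the least distinguishable pair~\cite{Li16}. We will see that this rule fails for P-CTCs.

Our first result, Theorem~\ref{thm:pure}, quantifies the Brun--Wilde theorem. The optimal worst-case probability of identifying a pure state from one copy is the smallest ratio, over all subsets of the states, of the dimension spanned to the number of states.

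Our main result, Theorem~\ref{thm:main}, concerns $n$ copies of arbitrary states $\rho_1,\ldots,\rho_N$. Up to a polynomial factor, the optimal worst-case error is $e^{-nE}$, where
\[
E=\inf\sum_y\pi_y\,\Dm(\rho_y\|G_y).
\]
Here $\Dm$ is the max-relative entropy, and $G_y$ is a mean of states other than $\rho_y$, obtained by placing them on arcs of a circle and interpolating analytically to the center. The arc lengths are the transition probabilities of a Markov chain, and $\pi$ is a stationary distribution of that chain. A weighted form of the theorem determines which combinations of all $N(N-1)$ error exponents are achievable.

The proof draws on earlier work on matrix means. Mosonyi, Szil\'agyi, and Weiner used geometric means to bound errors in composite hypothesis testing~\cite{MSW22}, and Bunth and Vrana obtained exact strong converse exponents from them for commuting alternatives~\cite{BV23}. Frenkel \textit{et al}.\ showed that weighted geometric means account for all tensor-power bounds of the kind we need when there are two rivals, or when the rivals commute~\cite{FMVW25}. Means defined on a circle come from prediction theory and complex interpolation~\cite{WM57,CCRSW82}. Roy recently used them to classify additive R\'enyi divergences and tensor-multiplicative means, by a proof that passes from tensor inequalities to analytic discs~\cite{Roy26}. We claim neither these means nor that qualitative connection as new. Our technical contributions are a finite-copy bound with an explicit polynomial loss that is uniform in the weights of the rivals (Lemma~\ref{lem:key}), and the reduction of $N$-state discrimination to this bound.

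Section~\ref{sec:model} recalls the model, and Section~\ref{sec:pure} treats pure states. Section~\ref{sec:mixed} proves the main theorem, evaluates it on examples, and discusses labeled mixtures. We close with a summary and the questions that remain.

\section{Measurements Assisted by a P-CTC}
\label{sec:model}

A unitary $U$ that couples a system to a P-CTC induces the map $\rho\mapsto C\rho C^\dagger/\Tr C\rho C^\dagger$, where $C=\Tr_{\rm CTC}U$~\cite{L11,BW12}. Suppose a receiver holds $n$ copies of one of $N\geq2$ states $\rho_x$ on $\mathbb{C}^d$. She adds ancillas, runs such a circuit, and measures to obtain a guess $y$. Everything before the renormalization is linear and completely positive, so
\begin{equation}
p(y|x)=\frac{\Tr M_y\rho_x\on}{\sum_{y'}\Tr M_{y'}\rho_x\on}
\label{eq:model}
\end{equation}
for some operators $M_1,\ldots,M_N\geq0$. We require the denominators to be nonzero.

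Every such family can be realized. We rescale it so that $\sum_yM_y\leq I$, complete it to a measurement with one more outcome, and forbid that outcome. Brun and Wilde showed that one P-CTC qubit can do this~\cite{BW12}. We therefore identify a circuit with its family $(M_y)$. In (\ref{eq:model}) the whole experiment is renormalized once, separately for each input. This is the ``proper mixture'' convention of Ref.~\cite{BW12}, and Section~\ref{sec:labeled} treats the other one.

We will twice use a standard theorem of the alternative. A similar duality underlies interference balancing in wireless communication~\cite{SB04}.

\begin{lemma}
\label{lem:alt}
For states $\sigma_x$ and real numbers $a_{xy}$, exactly one of the following holds.
\begin{enumerate}
\item There are $M_y\geq0$ with $\sum_ya_{xy}\Tr M_y\sigma_x>0$ for every $x$.
\item There is a probability vector $w$ with $\sum_xw_xa_{xy}\sigma_x\leq0$ for every $y$.
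\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $(\sum_ya_{xy}\Tr M_y\sigma_x)_x$ form a convex cone in $\mathbb{R}^N$. By hyperplane separation, this cone misses the open positive orthant if and only if some nonzero $w\geq0$ has nonpositive inner product with all of it. The $M_y\geq0$ vary independently, so this is the second statement.
\end{proof}

\section{Distinguishing Linearly Dependent Pure States with P-CTCs}
\label{sec:pure}

Consider one copy of one of the pure states $\phi_x=|\phi_x\rangle\langle\phi_x|$. For a set $S$ of labels, let $d(S)$ be the dimension of the span of $\{|\phi_x\rangle:x\in S\}$.

\begin{theorem}
\label{thm:pure}
Let $s_1,\ldots,s_N\geq0$. A P-CTC-assisted circuit with $p(x|x)>s_x$ for all $x$ exists if and only if $\sum_{x\in S}s_x<d(S)$ for every nonempty $S$. In particular,
\[
\sup_{\rm circuits}\ \min_xp(x|x)=\min_{S\neq\emptyset}\frac{d(S)}{|S|}.
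\]
\end{theorem}

\begin{proof}
Inverses are taken on supports. Given a circuit, put $T=\sum_yM_y$ and $\Lambda_y=T^{-1/2}M_yT^{-1/2}$, and let $|\psi_x\rangle$ be the normalization of $T^{1/2}|\phi_x\rangle$. Then $\sum_y\Lambda_y\leq I$ and $p(x|x)=\langle\psi_x|\Lambda_x|\psi_x\rangle$. If $\Pi$ projects onto the span of $\{|\psi_x\rangle:x\in S\}$, then
\[
\sum_{x\in S}p(x|x)\leq\sum_{x\in S}\Tr\Lambda_x\Pi\leq\Tr\Pi\leq d(S).
\]
This proves necessity.

Now suppose that no circuit has $p(x|x)>s_x$ for all $x$. Lemma~\ref{lem:alt} with $a_{xy}=\delta_{xy}-s_x$ gives a probability vector $w$ such that
\[
w_y\phi_y\leq B\equiv\sum_xs_xw_x\phi_x\qquad\text{for all }y.
\]
Let $S$ be the support of $w$. For $y\in S$, the vector $|\phi_y\rangle$ lies in the support of $B$, and $w_y\langle\phi_y|B^{-1}|\phi_y\rangle\leq1$. Hence
\[
d(S)=\Tr B^{-1}B=\sum_{y\in S}s_yw_y\langle\phi_y|B^{-1}|\phi_y\rangle\leq\sum_{y\in S}s_y,
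\]
so the condition fails for this $S$.
\end{proof}

These inequalities describe the independence polytope of the matroid of the vectors. The same rank conditions govern the scaling theorems of Barthe and Forster~\cite{B98,F02}. A minimal dependent subset has $|S|=d(S)+1\leq d+1$, so every dependent set has worst-case error at least $1/(d+1)$. For the four BB84 states the optimal worst-case success probability is $1/2$, which measuring in a randomly chosen BB84 basis already achieves.

\section{Distinguishing Arbitrary States with P-CTCs}
\label{sec:mixed}

Two simple cases suggest the general answer. Logarithms are natural, and $\Dm(A\|B)=\log\min\{\mu:A\leq\mu B\}$. For two states, the operator $M_1$ can favor $\rho_1\on$ over $\rho_2\on$ by at most the factor $e^{n\Dm(\rho_1\|\rho_2)}$, and similarly for $M_2$. Rescaling $M_1$ trades one error for the other, and balancing them gives the known worst-case exponent~\cite{RLW24,JR25}
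\begin{equation}
\tfrac12\Dm(\rho_1\|\rho_2)+\tfrac12\Dm(\rho_2\|\rho_1).
\label{eq:pair}
\end{equation}

With three states, $M_1$ must reject two rivals at once. Consider their weighted geometric means $A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$~\cite{KA80}. An operator that is small on $A\on$ and $B\on$ is also small on $(A\#_tB)\on$~\cite{MSW22,FMVW25}. This mean acts as an additional rival, and it can be closer to $\rho_1$ than either actual rival. With more states, a larger family of means plays this role.

\subsection{Means on a circle}

Write $\int$ for the average over the unit circle. A \emph{step function} on the circle is constant on each of finitely many arcs. Let $W$ be a step function whose values are positive definite matrices. By the Wiener--Masani theorem~\cite{WM57}, there is an analytic matrix function $F$ on the open unit disc, with $F$ and $F^{-1}$ bounded, whose boundary values satisfy $F^\dagger F=W$ almost everywhere. The \emph{circle mean} of $W$ is
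\[
G(W)\equiv F(0)^\dagger F(0).
\]
We recall its standard properties, with reasons.
\begin{enumerate}
\item[(a)] If $f$ is bounded and analytic, and $f^\dagger f\leq W$ almost everywhere on the circle, then $f(0)^\dagger f(0)\leq G(W)$. Indeed, $fF^{-1}$ is a contraction on the circle and hence at $0$. In particular, $G(W)$ does not depend on the choice of $F$.
\item[(b)] For a real step function $\tau$, we have $G(e^\tau W)=e^{\int\tau}G(W)$. To see this, multiply $F$ by the scalar outer function of modulus $e^{\tau/2}$. Also, $G(V^\dagger WV)=V^\dagger G(W)V$ for invertible $V$, and rotating the circle leaves $G(W)$ unchanged.
\item[(c)] For every nonzero $M\geq0$,
\[
\log\Tr M\,G(W)\on\leq\int\log\Tr MW\on,
\]
because $\log\|F(z)\on M^{1/2}\|_2^2$ is bounded and subharmonic.
\item[(d)] We have $\log\det G(W)=\int\log\det W$, because $\log|\det F|$ is bounded and harmonic. For a vector polynomial $v(z)$, subharmonicity of $\|Fv\|^2$ gives $\langle v(0)|G(W)|v(0)\rangle\leq\int\langle v|W|v\rangle$.
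\end{enumerate}
For diagonal $W$ we can take $F$ diagonal, so $G(W)=\exp\int\log W$ when the values commute. Two positive definite matrices can be diagonalized by one congruence. Hence $G(W)=A\#_tB$ if $W$ takes the values $A$ and $B$ on sets of measure $1-t$ and $t$.

\subsection{Circle means determine the optimal error for every set of states}

A \emph{pattern} $\ell$ is a step function whose values are labels $x$. We write $G_\ell$ for the circle mean of $W=\rho_{\ell(\cdot)}$. A \emph{circulation} consists of:
\begin{enumerate}
\item a set $S$ of at least two labels whose states all have the same support;
\item for each $y\in S$, a pattern $\ell_y$ with values in $S\setminus\{y\}$, in which label $x$ occupies a fraction $q_y(x)$ of the circle;
\item a probability vector $\pi$ on $S$ with $\sum_y\pi_yq_y(x)=\pi_x$ for all $x\in S$.
\end{enumerate}
The means are computed on the common support. For real numbers $R=(R_{xy})_{x\neq y}$, define
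\begin{equation}
E(R)\equiv\inf_{\rm circulations}\ \sum_{y\in S}\pi_y\Big[\Dm(\rho_y\|G_{\ell_y})-\sum_{x\in S\setminus\{y\}}q_y(x)R_{xy}\Big].
\label{eq:E}
\end{equation}
If the supports are pairwise distinct, there is no circulation and $E(R)=+\infty$.

We think of $R_{xy}$ as a target exponent for mistaking $x$ for $y$. The performance of the best circuit is then measured by the weighted odds of error
\begin{equation}
r_n(R)\equiv\inf\ \max_x\sum_{y\neq x}e^{nR_{xy}}\frac{p(y|x)}{p(x|x)}
=\inf\ \max_x\sum_{y\neq x}e^{nR_{xy}}\frac{\Tr M_y\rho_x\on}{\Tr M_x\rho_x\on},
\label{eq:r}
\end{equation}
where the infimum is over $n$-copy circuits with all $p(x|x)>0$.

\begin{theorem}
\label{thm:main}
For any states $\rho_1,\ldots,\rho_N$ on $\mathbb{C}^d$ and any $R$, there is a constant $c_0$ such that
\begin{equation}
e^{-nE(R)}\leq r_n(R)\leq c_0\,n^{3d^2}e^{-nE(R)}\qquad\text{for all }n\geq N.
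\label{eq:general}
\end{equation}
If $\rho_x\geq\lambda I$ for all $x$, where $\lambda>0$, then for all $n\geq1$,
\begin{equation}
e^{-nE(R)}\leq r_n(R)\leq(N-1)K_n\,e^{-nE(R)},\qquad K_n\equiv(6dn/\lambda)^{3d^2}.
\label{eq:fullrank}
\end{equation}
\end{theorem}

The main step is to construct one measurement operator that rejects all the rivals as strongly as property (c) allows. We use two published results from several complex variables.

\medskip\noindent\emph{Poletsky's theorem}~\cite{P91}. Let $\varphi:\mathbb{C}^k\to[-\infty,\infty)$ be upper semicontinuous. Define $u(z)=\inf_f\int\varphi\circ f$, where $f$ ranges over maps into $\mathbb{C}^k$ that are analytic near the closed unit disc and satisfy $f(0)=z$. Then $u$ is plurisubharmonic or identically $-\infty$.

\medskip\noindent\emph{The Ohsawa--Takegoshi theorem}~\cite{OT87}, with B\l ocki's constant~\cite{B13}. Let $\Omega\subset\mathbb{C}^j$ be a pseudoconvex domain on which $|z_j|<a$. Every analytic function $h$ on $\Omega'=\Omega\cap\{z_j=0\}$ has an analytic extension $H$ to $\Omega$ with $\int_\Omega|H|^2\leq\pi a^2\int_{\Omega'}|h|^2$, the integrals being with respect to Lebesgue measure.

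\begin{lemma}
\label{lem:key}
Let $\rho,\sigma_1,\ldots,\sigma_m\geq\lambda I$ be states on $\mathbb{C}^d$, with $\lambda>0$, and let $A_i=t_i\sigma_i$ for arbitrary $t_i>0$. Put $\delta=\inf_W\Dm(\rho\|G(W))$, where $W$ ranges over step functions with values in $\{A_1,\ldots,A_m\}$. For every $n\geq1$ there is a nonzero $M\geq0$ with
\[
\Tr M\rho\on\geq K_n^{-1}e^{n\delta}\max_i\Tr MA_i\on.
\]
\end{lemma}

\begin{proof}
By (b), the claim is unchanged by a common rescaling of the $t_i$. We may therefore assume that $t_1=\max_it_i=1$, so that every $A_i\leq I$. Identify the $d\times d$ matrices with $\mathbb{C}^k$, where $k=d^2$, using the Hilbert--Schmidt inner product. With $\|\cdot\|$ the operator norm, set
\[
\varphi(Z)=\min_i\log\|ZA_i^{-1/2}\|^2,
\]
and let $u$ be the function in Poletsky's theorem. Constant maps give $u\leq\varphi$. The plurisubharmonic function $\log\|Z\|^2$ lies below $\varphi$, and hence below $u$. Thus $u$ is plurisubharmonic and finite away from $0$. It inherits from $\varphi$ the symmetry
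\begin{equation}
u(\zeta UZ)=u(Z)+\log|\zeta|^2\qquad(\zeta\in\mathbb{C}\setminus\{0\},\ U\text{ unitary}).
\label{eq:sym}
\end{equation}

We first show that $u(g)\geq\delta$ at $g=\rho^{1/2}$. Take an admissible $f$ with $f(0)=g$, and numbers $L,\alpha>0$. The functions $\psi_i=\max\{\log\|fA_i^{-1/2}\|^2,-L\}$ are uniformly continuous on the circle, and their minimum is $\max\{\varphi\circ f,-L\}$. We can therefore cut the circle into finitely many arcs, and choose on each an index $i$ and a constant $\tau$, so that
\[
\psi_i\leq\tau\leq\max\{\varphi\circ f,-L\}+\alpha
\]
throughout the arc. Put $W=A_i$ on that arc. Then $f^\dagger f\leq e^\tau W$ on the circle, and (a) and (b) give $\rho\leq e^{\int\tau}G(W)$. Hence $\delta\leq\int\tau$. Letting $\alpha\to0$ and $L\to\infty$ gives $\delta\leq\int\varphi\circ f$, and so $\delta\leq u(g)$.

Next we construct a polynomial that is large at $g$. The set $\Omega=\{u<0\}$ is open and pseudoconvex, since $u$ is plurisubharmonic. By (\ref{eq:sym}) it is star-shaped about $0$ and invariant under $Z\mapsto UZ$. On $\Omega$ we have $\|Z\|<1$, so $\|Z\|_2<\sqrt d$. Choose orthonormal coordinates whose first axis is $\mathbb{C}g$. On that axis define $h(\zeta g)=\zeta^ne^{nu(g)/2}$. By (\ref{eq:sym}), $|h|<1$ on $\Omega\cap\mathbb{C}g$, which has area at most $\pi d$. Apply the extension theorem $k-1$ times, adding one coordinate each time. This gives an analytic $H$ on $\Omega$ with $\int_\Omega|H|^2\leq(\pi d)^k$.

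Let $P$ be the homogeneous term of degree $n$ in the Taylor series of $H$. On $\Omega$ it is the average of $e^{-in\theta}H(e^{i\theta}Z)$ over $\theta$, so its $L^2$ norm is at most that of $H$. It agrees with $h$ on the first axis. Therefore
\begin{equation}
|P(g)|^2\geq e^{n\delta},\qquad\int_\Omega|P|^2\leq(\pi d)^k.
\label{eq:P}
\end{equation}

We now turn $P$ into a measurement operator. Let $|\Gamma\rangle=\sum_j|j\rangle|j\rangle$ on two copies of $(\mathbb{C}^d)\on$. Since $P$ is a linear function of $Z\on$, we can write $P(Z)=\langle\chi|(Z\on\otimes I)|\Gamma\rangle$. Using the Haar probability measure, define
\[
T=\int(U\on\otimes I)^\dagger|\chi\rangle\langle\chi|(U\on\otimes I)\,dU,
\qquad M=\Tr_2\big[T^{1/2}|\Gamma\rangle\langle\Gamma|T^{1/2}\big]\geq0.
\]
The operator $T$, and hence $T^{1/2}$, commutes with every $U\on\otimes I$. A polynomial in the entries of a matrix that vanishes on all unitaries vanishes identically. Thus $T^{1/2}$ commutes with $Z\on\otimes I$ for every $Z$, and
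\begin{equation}
\int|P(UZ)|^2\,dU=\big\|(Z\on\otimes I)T^{1/2}|\Gamma\rangle\big\|^2=\Tr M(Z^\dagger Z)\on.
\label{eq:twirl}
\end{equation}

To bound $\Tr M\rho\on$ from below, regard the homogeneous polynomials of degree $n$ as functions on the unitary group. They form a translation-invariant space of dimension at most $(n+1)^k\leq(2n)^k$. For an orthonormal basis $(e_j)$ of this space, $\sum_j|e_j(U)|^2$ is constant and so equals the dimension. The Cauchy--Schwarz inequality, applied to $U\mapsto P(Ug)$ at $U=I$, now gives
\begin{equation}
e^{n\delta}\leq|P(g)|^2\leq(2n)^k\Tr M\rho\on.
\label{eq:low}
\end{equation}
In particular, $M\neq0$.

It remains to bound $\Tr MA_i\on$ from above. If $t_i<\lambda$, then $A_i\leq\lambda I\leq A_1$. It therefore suffices to treat $t_i\geq\lambda$, in which case $A_i\geq\lambda^2I$. Consider the set
\[
\mathcal{B}=\Big\{YA_i^{1/2}:\ \big\|Y-(1-\tfrac1{4n})I\big\|_2<\tfrac1{4n}\Big\}.
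\]
Its volume is $(\det A_i)^d\pi^k(4n)^{-2k}/k!$, and $(\det A_i)^d\geq\lambda^{2k}$. The singular values of each such $Y$ lie strictly between $1-\frac1{2n}$ and $1$. Hence every $Z\in\mathcal{B}$ has $u(Z)\leq\varphi(Z)<0$, and
\[
(Z^\dagger Z)\on\geq(1-\tfrac1{2n})^{2n}A_i\on\geq\tfrac14A_i\on.
\]
By (\ref{eq:P}), (\ref{eq:twirl}), and the unitary invariance of $\Omega$,
\[
(\pi d)^k\geq\int_\Omega\Tr M(Z^\dagger Z)\on\geq\tfrac14\operatorname{vol}(\mathcal{B})\Tr MA_i\on.
\]
Thus $\Tr MA_i\on\leq4\,k!\,(16dn^2/\lambda^2)^k$ for all $i$. Together with (\ref{eq:low}) this proves the lemma, because $k!\leq d^{2k}$ implies
\[
(2n)^k\cdot4\,k!\,(16dn^2/\lambda^2)^k\leq(128\,d^3n^3/\lambda^2)^k\leq K_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the two bounds in (\ref{eq:fullrank}) and then reduce the general case to them.

For the lower bound, fix a circulation and a circuit, and let $r$ be the circuit's value of the maximum in (\ref{eq:r}). Put $s_x=\log\Tr M_x\rho_x\on$. For $x\neq y$,
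\[
\log\Tr M_y\rho_x\on\leq\log r-nR_{xy}+s_x.
\]
The definition of $\Dm$ and property (c) give
\begin{align}
s_y&\leq n\Dm(\rho_y\|G_{\ell_y})+\sum_xq_y(x)\log\Tr M_y\rho_x\on\label{eq:conv}\\
&\leq\log r+n\Big[\Dm(\rho_y\|G_{\ell_y})-\sum_xq_y(x)R_{xy}\Big]+\sum_xq_y(x)s_x.\nonumber
\end{align}
Average over $y$ with weights $\pi_y$. The terms in $s$ cancel because $\pi$ is stationary. Taking the infimum over circulations gives $0\leq\log r+nE(R)$.

For the upper bound, let $r=r_n(R)$, which we now know to be positive. By the definition of $r_n(R)$, no family $(M_y)$ satisfies
\[
r\Tr M_x\rho_x\on>\sum_{y\neq x}e^{nR_{xy}}\Tr M_y\rho_x\on\qquad\text{for all }x.
\]
Lemma~\ref{lem:alt} therefore gives a probability vector $w$ with
\begin{equation}
r\,w_y\rho_y\on\leq\sum_{x\neq y}e^{nR_{xy}}w_x\rho_x\on\qquad\text{for all }y.
\label{eq:dual}
\end{equation}
Since $r>0$, the support $S$ of $w$ has at least two elements. For each $y\in S$, apply Lemma~\ref{lem:key} to $\rho_y$ and the rivals $A_x=w_x^{1/n}e^{R_{xy}}\rho_x$, for $x\in S\setminus\{y\}$. These weights depend on $n$, which is why the lemma must be uniform in them. Write $\delta_y$ for the infimum in the lemma. Taking the trace of (\ref{eq:dual}) against the resulting $M$ gives
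\[
r\,w_y\,e^{n\delta_y}\leq(N-1)K_n.
\]
Choose a pattern $\ell_y$ that comes within $\alpha>0$ of $\delta_y$. By (b),
\[
\log r+\log w_y-\sum_xq_y(x)\log w_x+n\Big[\Dm(\rho_y\|G_{\ell_y})-\sum_xq_y(x)R_{xy}\Big]
\leq\log[(N-1)K_n]+n\alpha,
\]
where the sums run over $S\setminus\{y\}$. The numbers $q_y(x)$ form a stochastic matrix on $S$, which has a stationary distribution $\pi$. Averaging with $\pi$ cancels the terms in $\log w$, and the average of the brackets is at least $E(R)$. Letting $\alpha\to0$ completes the proof of (\ref{eq:fullrank}).

Now let the states be arbitrary. Partition the labels into classes $J$ according to the support $\mathcal{H}_J$ of their states. For a class with at least two labels, let $r_n^J$ and $E^J$ be the quantities (\ref{eq:r}) and (\ref{eq:E}) for that class alone. The bounds (\ref{eq:fullrank}) apply to it on $\mathcal{H}_J$. For a singleton class put $r_n^J=0$ and $E^J=\infty$. Then $E(R)=\min_JE^J$. Dropping the labels outside $J$ can only decrease the maximum in (\ref{eq:r}), so $r_n(R)\geq\max_Jr_n^J$. This gives the lower bound in (\ref{eq:general}).

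For the upper bound we spend $N-1$ copies on separating the classes. Fix $J$. For each $x$ with $\mathcal{H}_J\not\subseteq\supp\rho_x$, choose a unit vector in $\ker\rho_x$ that is not orthogonal to $\mathcal{H}_J$. There are at most $N-1$ such $x$. Let $T_J$ be the tensor product of the projectors onto these vectors, padded with identities to act on $N-1$ copies. Then $\Tr T_J\rho_x^{\otimes(N-1)}$ is positive for $x\in J$, and it vanishes unless $\mathcal{H}_J\subseteq\supp\rho_x$.

Take a circuit $(M_y^J)_{y\in J}$ on $n-N+1$ copies for each class, using the identity for singletons. For $L>1$ set
\[
M_y=L^{\dim\mathcal{H}_J}\,M_y^J\otimes T_J\qquad(y\in J).
\]
On an input $x\in J$, a guess from another class $J'$ can occur only if $\mathcal{H}_{J'}\subsetneq\mathcal{H}_J$. Its contribution to (\ref{eq:r}) therefore tends to zero as $L\to\infty$. For guesses in $J$, both the power of $L$ and the factor from $T_J$ cancel in the ratio. Hence
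\[
r_n(R)\leq e^{(N-1)\max_{x\neq y}R_{xy}}\max_Jr^J_{n-N+1}.
\]
Applying (\ref{eq:fullrank}) to each class gives the upper bound in (\ref{eq:general}).
\end{proof}

\begin{corollary}
\label{cor}
Let $\epsilon_n=\inf\max_x[1-p(x|x)]$ be the optimal worst-case error with $n$ copies, and let $E=E(0)$.
\begin{enumerate}
\item If the supports are pairwise distinct, then $\epsilon_n=0$ for $n\geq N$. Otherwise $E$ is finite and $-\log\epsilon_n=nE+O(\log n)$.
\item Let all $R_{xy}>0$. There are circuits with $\liminf_n-\frac1n\log p_n(y|x)\geq R_{xy}$ for all $x\neq y$ if and only if $E(R)\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\epsilon_n=r_n(0)/(1+r_n(0))$, and random guessing gives $r_n(0)\leq N-1$. So $r_n(0)/N\leq\epsilon_n\leq r_n(0)$, which proves the first part. If $E(R)\geq0$, the theorem gives circuits for which every $e^{nR_{xy}}p_n(y|x)$ is polynomially bounded. Conversely, if the exponents $R_{xy}>0$ are achieved, then $p_n(x|x)\to1$ and $r_n(R)\leq e^{o(n)}$. The lower bound then forces $E(R)\geq0$.
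\end{proof}

The infimum defining $\epsilon_n$ need not be attained. The optimal average of $1-p(x|x)$ under any fixed positive prior is within a constant factor of $\epsilon_n$, so it has the same exponent.

For $N=2$ the only possible circulation has $\pi=(\frac12,\frac12)$. We recover (\ref{eq:pair}) and the trade-off $R_{12}+R_{21}\leq\Dm(\rho_1\|\rho_2)+\Dm(\rho_2\|\rho_1)$ of Refs.~\cite{RLW24,JR25}. For $N=3$, and for commuting states, the means depend only on the fractions $q_y(x)$, so (\ref{eq:E}) is a finite-dimensional optimization. In general, (\ref{eq:fullrank}) determines $E(R)$ within each class to an explicit accuracy $O(n^{-1}\log n)$ from $r_n(R)$. The latter can be found by bisection on the semidefinite constraints (\ref{eq:dual}).

The theorem also applies to $n$ uses, adaptive or not, of one of $N$ channels, with $\rho_x$ the Choi states. Each use can prepare one Choi state. Conversely, postselected teleportation through a Choi state simulates one use, up to a factor that cancels in (\ref{eq:model}). The case of two channels is in Ref.~\cite{RLW24}.

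\subsection{Three and four qubit states behave differently from two}

Let $\rho_x=(I+\eta\,\vec n_x\cdot\vec\sigma)/2$ with $0<\eta<1$. The unit vectors $\vec n_x$ form either an equilateral triangle centered at the origin ($N=3$) or a regular tetrahedron ($N=4$). Put $m=N-1$ and $\Delta=\det\rho_x=(1-\eta^2)/4$. For any fixed $y$, there is a basis in which $\rho_y=\frac12\diag(1+\eta,1-\eta)$ and its rivals are
\begin{equation}
\begin{pmatrix}a&c\,\omega\\c\,\bar\omega&b\end{pmatrix},\qquad
\omega^m=1,\quad a=\frac{1-\eta/m}{2},\quad b=\frac{1+\eta/m}{2},\quad c=\sqrt{ab-\Delta}.
\label{eq:rivals}
\end{equation}

Let $\mathcal{X}$ be the set of nonnegative combinations of the rivals that have determinant $\Delta$. For $2\times2$ matrices of equal determinant, $A\#_tB$ is a nonnegative combination of $A$ and $B$. Indeed, after a congruence we have $A=I$ and $B=\diag(e^s,e^{-s})$, and then $B^t\sinh s=I\sinh((1-t)s)+B\sinh(ts)$. Thus $\mathcal{X}$ contains all iterated geometric means of the rivals and their limits.

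Any $X\in\mathcal{X}$ has diagonal $(\mu a,\mu b)$ with $\mu^2ab\geq\Delta$. The eigenvalues of $X^{-1}\rho_y$ are reciprocal, so
\begin{equation}
\Dm(\rho_y\|X)=\Dm(X\|\rho_y)\geq\log\frac{2\mu b}{1-\eta}\geq\log\frac{2\sqrt{\Delta b/a}}{1-\eta}
=\artanh\eta+\artanh\frac{\eta}{m},
\label{eq:flat}
\end{equation}
with equality when $X$ is diagonal.

For three states, every available circle mean lies in $\mathcal{X}$. The midpoint mean $X_0$ of the two rivals is proportional to their sum, so it is diagonal. The uniform $\pi$ is stationary when all fractions are $1/2$. Therefore
\[
E=\artanh\eta+\artanh\frac\eta2,\qquad\cosh E=\frac{1+\eta^2/2}{\sqrt{(1-\eta^2)(1-\eta^2/4)}}.
\]
The exponent (\ref{eq:pair}) of any pair satisfies $\cosh E_{\rm pair}=\frac12\Tr\rho_1^{-1}\rho_2=(1+\eta^2/2)/(1-\eta^2)$. Hence $E<E_{\rm pair}$ for every $\eta$, and $E/E_{\rm pair}\to1/2$ as $\eta\to1$. The closest-pair rule of Ref.~\cite{Li16} does not survive postselection.

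These three states also require entangled measurement operators, whereas product operators suffice for two states~\cite{RLW24}. Take $y=1$. For a unit vector $v$,
\[
\langle v|\rho_1|v\rangle\leq e^E\langle v|X_0|v\rangle\leq e^E\sqrt{\langle v|\rho_2|v\rangle\langle v|\rho_3|v\rangle}.
\]
The first inequality is strict unless $v\propto|0\rangle$. In that case the second is strict, because $\sqrt{\Delta a/b}<a$. By compactness, the outer inequality holds with some $\xi<E$ in place of $E$. Multiplying over the copies and applying Cauchy--Schwarz, we obtain
\[
\Tr M\rho_1\on\leq e^{n\xi}\sqrt{\Tr M\rho_2\on\,\Tr M\rho_3\on}
\]
for every $M$ that is a nonnegative combination of projectors onto product vectors. By symmetry the same holds for each $y$. Using this in place of (\ref{eq:conv}) shows that circuits with fully separable $M_y$ have exponent at most $\xi$.

For four states, geometric means no longer suffice. Let $W$ equal the rival in (\ref{eq:rivals}) with phase $\omega$ on the third of the circle centered at $\omega$. Rotating the circle by $2\pi/3$ conjugates $W$ by $\diag(e^{2\pi i/3},1)$, so $G(W)$ is diagonal by (b). By (d) it equals $\diag(\Delta/\gamma,\gamma)$ for some $\gamma$. Since $W\geq\frac{1-\eta}{2}I$, property (a) gives $\gamma\geq(1-\eta)/2$. It follows that
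\[
\Dm(\rho_y\|G(W))=\log\frac{2\gamma}{1-\eta}.
\]
The first Fourier coefficient of the step function $\omega$ is $\beta=3\sqrt3/(2\pi)$. Property (d) with $v(z)=(-c\beta z/a,\,1)$ gives
\[
\gamma\leq b(1-\beta^2\kappa),\qquad\kappa\equiv\frac{c^2}{ab}=\frac{8\eta^2}{9-\eta^2}.
\]
Using this pattern for every $y$, with uniform $\pi$, and noting that $\sqrt{\Delta b/a}=b\sqrt{1-\kappa}$, we find
\[
E\leq\artanh\eta+\artanh\frac\eta3-\log\frac{\sqrt{1-\kappa}}{1-\beta^2\kappa}.
\]
Now $\beta^2>2/3$, and $1-2\kappa/3\leq\sqrt{1-\kappa}$ for $0\leq\kappa\leq3/4$. The last logarithm is therefore positive for $0<\eta^2\leq27/35$. By (\ref{eq:flat}), restricting (\ref{eq:E}) to iterated geometric means would overestimate the exponent throughout this range.

\subsection{Labeled mixtures}
\label{sec:labeled}

Suppose instead that the input is the density matrix $\sum_xp_x|x\rangle\langle x|\otimes\rho_x\on$, with all $p_x>0$, and that it is renormalized as a whole~\cite{BLSS09,BW12}. The odds that the guess differs from the label are then
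\[
\frac{\sum_y\sum_{x\neq y}p_x\Tr M_y\rho_x\on}{\sum_yp_y\Tr M_y\rho_y\on}.
\]
Assume that the states have full rank. A ratio of sums of positive terms is at least the smallest ratio of corresponding terms. It is therefore optimal to keep just one nonzero $M_y$, a maximum-confidence operator~\cite{FJ03,C06}.

Let $\delta_y$ now be the infimum of $\Dm(\rho_y\|G_\ell)$ over patterns $\ell$ that omit $y$. Property (c) and Lemma~\ref{lem:key} give
\[
e^{-n\delta_y}\leq\inf_{M\geq0,\ M\neq0}\ \max_{x\neq y}\frac{\Tr M\rho_x\on}{\Tr M\rho_y\on}\leq K_ne^{-n\delta_y}.
\]
The prior contributes only constant factors, and the optimal odds are bounded. Hence the optimal error probability is $e^{-nE_{\rm lab}+O(\log n)}$, where
\[
E_{\rm lab}=\max_y\ \inf_{\ell\text{ omitting }y}\Dm(\rho_y\|G_\ell).
\]
For two states this is the Thompson metric found in Ref.~\cite{RLW24}. The circuit just described always announces the same label, and it succeeds by altering the preparer's probabilities, an effect noted by Brun and Wilde. Under (\ref{eq:model}) every input must be identified, and the stationary average in (\ref{eq:E}) replaces the maximum over $y$.

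\section{Conclusion}

The Brun--Wilde theorem says when a P-CTC distinguishes pure states perfectly, and subsequent work gave the optimal errors for two states. We have found the optimal one-copy success probabilities for every set of pure states. For every finite set of states or channels, we have found the optimal error exponent and the full trade-off region, with finite-copy bounds that match up to a polynomial factor. The qubit examples show that the answer cannot be obtained from pairs of states, from separable measurement operators, or from iterated geometric means.

Some questions remain. For four or more noncommuting states, (\ref{eq:E}) allows arbitrarily many arcs, and we do not know when finitely many attain the infimum. We have not optimized the polynomial factor or bounded the size of the optimal circuits. Our formula for labeled mixtures, unlike Theorem~\ref{thm:main}, assumes full rank.

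\begin{thebibliography}{99}
\bibitem{D91} D. Deutsch, Phys. Rev. D \textbf{44}, 3197 (1991).
\bibitem{BHW09} T. A. Brun, J. Harrington, and M. M. Wilde, Phys. Rev. Lett. \textbf{102}, 210402 (2009).
\bibitem{BLSS09} C. H. Bennett, D. Leung, G. Smith, and J. A. Smolin, Phys. Rev. Lett. \textbf{103}, 170502 (2009).
\bibitem{S11} G. Svetlichny, Int. J. Theor. Phys. \textbf{50}, 3903 (2011).
\bibitem{L11} S. Lloyd \textit{et al}., Phys. Rev. Lett. \textbf{106}, 040403 (2011).
\bibitem{BW12} T. A. Brun and M. M. Wilde, Perfect state distinguishability and computational speedups with postselected closed timelike curves, Found. Phys. \textbf{42}, 341 (2012), arXiv:1008.0433.
\bibitem{C98} A. Chefles, Phys. Lett. A \textbf{239}, 339 (1998).
\bibitem{RLW24} B. Regula, L. Lami, and M. M. Wilde, Postselected quantum hypothesis testing, arXiv:2209.10550.
\bibitem{JR25} K. Ji and B. Regula, Beyond Hoeffding and Chernoff: Trading conclusiveness for advantages in quantum hypothesis testing, arXiv:2510.07601.
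\bibitem{FJ03} J. Fiur\'a\v{s}ek and M. Je\v{z}ek, Phys. Rev. A \textbf{67}, 012321 (2003).
\bibitem{C06} S. Croke, E. Andersson, S. M. Barnett, C. R. Gilson, and J. Jeffers, Phys. Rev. Lett. \textbf{96}, 070401 (2006).
\bibitem{JRW23} K. Ji, B. Regula, and M. M. Wilde, Postselected communication over quantum channels, arXiv:2308.02583.
\bibitem{JLW25} K. Ji, S. Lloyd, and M. M. Wilde, Retrocausal capacity of a quantum channel, arXiv:2509.08965.
\bibitem{Li16} K. Li, Discriminating quantum states: The multiple Chernoff distance, Ann. Statist. \textbf{44}, 1661 (2016).
\bibitem{MSW22} M. Mosonyi, Z. Szil\'agyi, and M. Weiner, IEEE Trans. Inf. Theory \textbf{68}, 1032 (2022), arXiv:2011.04645.
\bibitem{BV23} G. Bunth and P. Vrana, Equivariant relative submajorization, IEEE Trans. Inf. Theory \textbf{69}, 1057 (2023).
\bibitem{FMVW25} P. E. Frenkel, M. Mosonyi, P. Vrana, and M. Weiner, Error bounds for composite quantum hypothesis testing and a new characterization of the weighted Kubo--Ando geometric means, arXiv:2503.13379.
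\bibitem{WM57} N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes I, Acta Math. \textbf{98}, 111 (1957).
\bibitem{CCRSW82} R. R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher, and G. Weiss, Adv. Math. \textbf{43}, 203 (1982).
\bibitem{Roy26} P. Roy, Characterization of additive quantum R\'enyi divergences, arXiv:2612.50025.
\bibitem{SB04} M. Schubert and H. Boche, IEEE Trans. Veh. Technol. \textbf{53}, 18 (2004).
\bibitem{B98} F. Barthe, Invent. Math. \textbf{134}, 335 (1998).
\bibitem{F02} J. Forster, J. Comput. Syst. Sci. \textbf{65}, 612 (2002).
\bibitem{KA80} F. Kubo and T. Ando, Math. Ann. \textbf{246}, 205 (1980).
\bibitem{P91} E. A. Poletsky, Plurisubharmonic functions as solutions of variational problems, Proc. Sympos. Pure Math. \textbf{52}, Part 1, 163 (1991).
\bibitem{OT87} T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic functions, Math. Z. \textbf{195}, 197 (1987).
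\bibitem{B13} Z. B\l ocki, Suita conjecture and the Ohsawa--Takegoshi extension theorem, Invent. Math. \textbf{193}, 149 (2013).
\end{thebibliography}

\end{document}
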